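\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\disc}{disc}

\title[A non-ergodic generic measure]{One first return computation gives an interval exchange with a non-ergodic generic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A minimal interval exchange transformation (IET) has few invariant measures. If it exchanges $d$ intervals, then by theorems of Katok \cite{Ka} and Veech \cite{V78} it has at most $d/2$ ergodic probability measures. Masur \cite{M82} and Veech \cite{V82} showed that typically there is only one, while the constructions of Veech \cite{V69}, Sataev \cite{Sa} and Keane \cite{Ke} show that there can be several. When there are several, one may ask which of their convex combinations describe the distribution of an orbit.

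\begin{defin}
Let $T$ be an IET of $[0,1)$ and $\mu$ an invariant probability measure. A point $x$ is \emph{generic} for $\mu$ if
$$\frac1N\sum_{i=0}^{N-1}\varphi(T^ix)\to\int\varphi\,d\mu$$
for all continuous $\varphi:[0,1]\to\R$. When such a point exists, $\mu$ is a \emph{generic measure}.
\end{defin}

Ergodic measures are generic by Birkhoff's theorem. Answering a question of Boshernitzan, Chaika and Masur showed that the converse can fail for a minimal IET. This paper gives a short, self-contained proof of their result.

\begin{thm}[Chaika--Masur \cite{CM}]\label{thm:intro}
There is a minimal exchange of $6$ intervals which has exactly $2$ ergodic probability measures and also has a non-ergodic generic measure.
\end{thm}

The only earlier proof we know is the original one. It alternates between two families of loops in the Rauzy diagram of the symmetric permutation, with repetition numbers determined by stopping rules. A system of angle estimates gives convergence of the columns of the Rauzy matrices, a further argument places one of the limits strictly between the other two, and a theorem of Veech converts the limits into measures. The generic point is then obtained from a nested sequence of intervals.

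We use a different permutation, for which the two ergodic measures can be treated simultaneously and symmetrically. There is then one induction step with one explicit parameter. A three-line linear recursion replaces the angle estimates and exhibits the third limit as the sum of the other two. The generic point is $0$.

The underlying picture is due to Chaika and Masur: two pairs of towers carry the ergodic measures, and the generic orbit stays in a third pair, which at stage $k$ absorbs a proportion of order $1/k$ from the others. Building an example by repeatedly inducing on one of the exchanged intervals, so that the permutation reproduces itself, is the method of Keane \cite{Ke}.

\medskip
\noindent\textbf{Remark:} It is noted in \cite{CM} that the point constructed there is generic for $T^{-1}$ as well. We also obtain a point with this property. Since \cite{CM}, Cyr and Kra \cite{CK} have shown that a minimal exchange of $d>2$ intervals has at most $d-2$ generic measures, and Masur \cite{M20} has ruled out non-ergodic generic measures for minimal translation flows in genus two. Neither these results nor the Katok--Veech bound is used below.

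\section{Induction on the first interval}

All intervals are of the form $[x,y)$. Given a positive vector $\lambda=(\lambda_A,\dots,\lambda_F)$ with sum $|\lambda|$, cut $[0,|\lambda|)$ into consecutive intervals $A,\dots,F$ of these lengths. Let $T_\lambda$ be the IET that rearranges them according to
$$\begin{pmatrix}A&B&C&D&E&F\\ D&C&F&E&B&A\end{pmatrix}.$$
For $n\geq2$ define six words
\begin{align*}
w_n(A)&=AFD\,(BFD)^{n-1}, & w_n(B)&=AFD\,(BFD)^{n},\\
w_n(C)&=AFD\,C^{n}\,D, & w_n(D)&=AFD\,C^{n-1}\,D,\\
w_n(E)&=AF\,E^{n}\,FD, & w_n(F)&=AF\,E^{n-1}\,FD.
\end{align*}
Let $M_n$ be the matrix whose $(\tau,\sigma)$ entry is the number of times the letter $\tau$ occurs in $w_n(\sigma)$.

\begin{lem}\label{lem:induce}
Let $\lambda'$ be a positive vector, $\lambda=M_n\lambda'$ and $T=T_\lambda$. Write $A',\dots,F'$ for the intervals of $T_{\lambda'}$. Then $A=[0,|\lambda'|)$, and the first return map of $T$ to $A$ is $T_{\lambda'}$. Before it returns, a point of $\sigma'$ visits the intervals of $T$ in the order $w_n(\sigma)$.
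\end{lem}

\begin{proof}
Write $\lambda'=(a,b,c,d,e,f)$ and put $s=a+b$, $t=c+d$, $u=e+f$. Counting letters gives
\begin{equation}\label{eq:lengths}
\begin{aligned}
\lambda_A&=s+t+u, &\qquad \lambda_B&=(n-1)s+b,\\
\lambda_C&=(n-1)t+c, & \lambda_D&=\lambda_A+\lambda_B+t,\\
\lambda_E&=(n-1)u+e, & \lambda_F&=\lambda_A+\lambda_B+u.
\end{aligned}
\end{equation}
Measuring distances into an interval from its left end, we read off that
\begin{itemize}
\item $T$ translates $C$ by $t$ and $E$ by $u$;
\item $T(D)$ starts at $0$ and ends at distance $t$ into $C$;
\item $T(F)$ starts at distance $t$ into $D$ and ends at distance $u$ into $E$;
\item $T(B)$ starts at distance $u$ into $F$, and $T(A)$ is at the right end of $F$.
\end{itemize}
In particular a point $x\in B$ goes to $F$, then to $D$, and then to $(x-\lambda_A)+u+t=x-s$.

Now follow $A=A'\cup\dots\cup F'$. The first step takes it to the right end of $F$. The second takes $E'\cup F'$ to the left end of $E$ and the rest to the right end of $D$. The third takes $C'\cup D'$ to the left end of $C$ and $A'\cup B'$ to the right end of $B$. We continue with each pair separately.

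The pair $C',D'$ crosses $C$ in steps of length $t$. As $\lambda_C=(n-1)t+c$, the piece $C'$ visits $C$ exactly $n$ times and $D'$ exactly $n-1$ times. They arrive at the left end of $D$ in the order $D',C'$, and from there go to $[0,t)$.

In the same way $E'$ and $F'$ visit $E$ exactly $n$ and $n-1$ times, and arrive at the left end of $F$ in the order $F',E'$. They then pass through $D$ and go to $[t,t+u)$.

The pair $A',B'$ crosses $B$ from right to left in steps of length $s$, each step having itinerary $BFD$. As $\lambda_B=(n-1)s+b$, the piece $B'$ takes $n$ such steps and $A'$ takes $n-1$. They arrive at the right end of $A$ in the order $B',A'$.

So the pieces return to $A$ in the order $D',C',F',E',B',A'$, with the stated itineraries.
\end{proof}

We now define the example. Put
$$n_k=100^k,\qquad q_k=n_1\cdots n_k,\qquad M(k)=M_{n_1}\cdots M_{n_k},$$
with $q_0=1$ and $M(0)$ the identity. These matrices are invertible, since \eqref{eq:lengths} can be solved for $t,u,s,b,c,e$ in turn. The closed cones $M(k)\R^6_{\geq0}$ are nested, so by compactness they contain a common vector $\lambda$ with $|\lambda|=1$. The vectors $\lambda^k=M(k)^{-1}\lambda$ are nonnegative and nonzero. Every word $w_n(\sigma)$ contains $A,D,F$, and the words of these three letters together contain all six. Hence $M_{n_{k+1}}M_{n_{k+2}}$ is a positive matrix, and $\lambda^k=M_{n_{k+1}}M_{n_{k+2}}\lambda^{k+2}$ is a positive vector. From now on
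$$T=T_\lambda.$$

Let $A_k,\dots,F_k$ be the intervals of $T_{\lambda^k}$. By Lemma~\ref{lem:induce} and induction, $T_{\lambda^k}$ is the first return map of $T$ to $[0,|\lambda^k|)$. Until they return, all points of $\sigma_k$ have the same itinerary, whose letters are counted by column $\sigma$ of $M(k)$. Let $h_k(\sigma)$ be their return time. For $n\geq4$ each word $w_n(\sigma)$ has at least $n$ and fewer than $4n$ letters, so
\begin{equation}\label{eq:heights}
q_k\leq h_k(\sigma)\leq4^kq_k.
\end{equation}

The intervals $T^i\sigma_k$ with $0\leq i<h_k(\sigma)$ are the \emph{floors} of the \emph{tower} over $\sigma_k$. By the first return property, the floors of the six towers of level $k$ are disjoint. Their total length is $|M(k)\lambda^k|=1$, so they partition $[0,1)$. Let $\mu^k_\sigma$ be normalized Lebesgue measure on the tower over $\sigma_k$.

A \emph{$k$-block of type $\sigma$} is an orbit segment $x,Tx,\dots,T^{h_k(\sigma)-1}x$ with $x\in\sigma_k$. By Lemma~\ref{lem:induce}, a $(k+1)$-block of type $\sigma$ is a concatenation of $k$-blocks whose types spell $w_{n_{k+1}}(\sigma)$.

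Limits of measures will be taken in the norm
$$\|m\|=\sup_{0\leq y\leq1}\bigl|m\bigl([0,y)\bigr)\bigr|,$$
which for a positive measure is its total mass. For probability measures, convergence in this norm implies convergence of the integrals of continuous functions. Theorem~\ref{thm:intro} is contained in the following more precise statement.

\begin{thm}\label{thm:main}
The IET $T$ is minimal and has exactly two ergodic probability measures. One of them, $\mu_0$, is the common limit of $\mu^k_C$ and $\mu^k_D$, and the other, $\mu_1$, is the common limit of $\mu^k_E$ and $\mu^k_F$. The measures $\mu^k_A$ and $\mu^k_B$ converge to a common interior point $\nu$ of the segment $[\mu_0,\mu_1]$. The point $0$ is generic for $\nu$, and some point is generic for $\nu$ under both $T$ and $T^{-1}$.
\end{thm}

Column $\sigma$ of $M(k)$ is proportional to $(\mu^k_\sigma(A),\dots,\mu^k_\sigma(F))$. So, as in \cite{CM}, the columns will converge projectively, in pairs, to the two endpoints and an interior point of a segment.

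\subsection{Outline of proof}

Up to a bounded number of letters, each of the six words is $C^n$, $E^n$ or $(BFD)^n$. Give every floor of level $k$ the mass $1/q_k$. Then the towers of types $C,D$ converge to a measure $m_0$ and those of types $E,F$ to a measure $m_1$, while those of types $A,B$ gain about $m_0+m_1$ at each stage. This is Proposition~\ref{prop:conv}, and the list of invariant measures follows from it (Proposition~\ref{prop:measures}). In Section~\ref{sec:gp} we use that blocks of types $A,B$ are longer than the others by a factor of order $k$, and that every third letter of $w_n(A)$ and $w_n(B)$ is $A$ or $B$.

\subsection{Convergence of the towers}

Let $m^k_\sigma=(h_k(\sigma)/q_k)\,\mu^k_\sigma$. This measure gives mass $1/q_k$ to each floor of its tower, and $\|m^k_\sigma\|\leq4^k$ by \eqref{eq:heights}. For an orbit segment $P$, let $|P|$ be its length and $\delta_P$ the sum of the point masses along it. If $P$ is a $k$-block of type $\sigma$, then
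\begin{equation}\label{eq:block}
\|\delta_P-q_km^k_\sigma\|\leq1.
\end{equation}
Indeed, both measures give mass $1$ to each floor over $\sigma_k$, and at most one floor meets both $[0,y)$ and its complement.

\begin{prop}\label{prop:conv}
There are linearly independent finite $T$-invariant measures $m_0,m_1$ such that
$$m^k_C,\ m^k_D\to m_0,\qquad m^k_E,\ m^k_F\to m_1,\qquad \tfrac1km^k_A,\ \tfrac1km^k_B\to m_0+m_1.$$
\end{prop}

\begin{proof}
Let $k\geq1$ and $n=n_{k+1}$. Apply \eqref{eq:block} to a $(k+1)$-block of type $\sigma$ and to each of its $k$-blocks, of which there are fewer than $4n$. Dividing by $q_{k+1}=nq_k$ gives
$$\Bigl\|m^{k+1}_\sigma-\frac1n\sum_\tau m^k_\tau\Bigr\|\leq\frac4{q_k},$$
where $\tau$ runs through the letters of $w_n(\sigma)$ with multiplicity. Inserting or deleting at most five letters turns $w_n(\sigma)$ into $C^n$, $E^n$ or $(BFD)^n$. Therefore
\begin{equation}\label{eq:rec}
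\begin{aligned}
m^{k+1}_C,\ m^{k+1}_D&\approx m^k_C,\\
m^{k+1}_E,\ m^{k+1}_F&\approx m^k_E,\\
m^{k+1}_A,\ m^{k+1}_B&\approx m^k_B+m^k_D+m^k_F,
\end{aligned}
\end{equation}
where each error has norm at most $4/q_k+5\cdot4^k/n_{k+1}\leq10^{-k}$.

By the first line, the distribution functions of the $m^k_C$ are uniformly Cauchy. They are continuous and nondecreasing, so they converge to the distribution function of a measure $m_0$ on $[0,1)$, which is also the limit of $m^k_D$. The second line gives $m_1$ in the same way. The third line now shows that $m^{k+1}_B-m^k_B\to m_0+m_1$, and hence $m^k_B/k\to m_0+m_1$. It also shows that $m^k_A-m^k_B\to0$.

Since $T$ translates every floor but the top one onto the next, we have $|m^k_\sigma(T^{-1}I)-m^k_\sigma(I)|\leq1/q_k$ for each interval $I$. The set $T^{-1}I$ is a finite union of intervals, so we may pass to the limit. Thus $m_0$ and $m_1$ are invariant.

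Finally, $w_n(C)$ contains $C^n$, so at least $q_k$ floors over $C_k$ lie in $C$. Hence $m_0(C)\geq1$. On the other hand, by \eqref{eq:rec},
$$\|m_0\|\leq\|m^1_C\|+\sum_{k\geq1}10^{-k}=\frac{104}{100}+\frac19<2.$$
So $m_0$ has more than half of its mass in $C$. Likewise $m_1$ has more than half of its mass in $E$, and the two measures are not proportional.
\end{proof}

Let $\mu_0$, $\mu_1$ and $\nu$ be the probability measures proportional to $m_0$, $m_1$ and $m_0+m_1$. Then $\mu_0\neq\mu_1$, the measure $\nu$ lies strictly between them, and the $\mu^k_\sigma$ have the limits asserted in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:measures}
$T$ is minimal, and its ergodic probability measures are exactly $\mu_0$ and $\mu_1$.
\end{prop}

\begin{proof}
Every forward orbit contains a $(k+2)$-block. Because $M_{n_{k+1}}M_{n_{k+2}}$ is positive, this block contains $k$-blocks of all types, and so meets every floor of level $k$. These floors partition $[0,1)$ and have length at most $1/q_k$. Hence the orbit is dense.

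Let $\rho$ be an invariant probability measure. It gives the same mass to all floors over $\sigma_k$, and by \eqref{eq:heights} this mass is at most $1/q_k$. The convex combination
$$\rho_k=\sum_\sigma h_k(\sigma)\rho(\sigma_k)\,\mu^k_\sigma$$
therefore gives each floor of level $k$ the same mass as $\rho$ does, and $\|\rho-\rho_k\|\leq1/q_k$. Each $\mu^k_\sigma$ converges to a point of $[\mu_0,\mu_1]$, so the distance from $\rho_k$ to this segment tends to $0$. Thus $\rho\in[\mu_0,\mu_1]$. The invariant probability measures form exactly this segment, and the ergodic ones are its extreme points.
\end{proof}

\section{Generic points}\label{sec:gp}

Define the discrepancy of an orbit segment by
$$\disc(P)=\bigl\|\delta_P-|P|\,\nu\bigr\|.$$
It is subadditive under concatenation, and $\disc(P)\leq|P|$. A point is generic for $\nu$ if the initial segment of length $N$ of its orbit has discrepancy $o(N)$.

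Call a block \emph{long} if its type is $A$ or $B$, and \emph{short} otherwise. Put $H_k=h_k(A)$. Since $w_n(A)$ is a prefix of $w_n(B)$, we have $H_k\leq h_k(B)$. Taking total masses in Proposition~\ref{prop:conv} gives
$$h_k(B)\sim H_k\sim kq_k\|m_0+m_1\|,$$
while short $k$-blocks have length $O(q_k)=o(H_k)$. In particular $H_k=o(H_{k+1})$.

There are numbers $\epsilon_k\to0$ such that
\begin{equation}\label{eq:eps}
\disc(P)\leq\epsilon_kH_k\quad\text{for every $k$-block }P.
\end{equation}
For long blocks this follows from \eqref{eq:block} and $\mu^k_A,\mu^k_B\to\nu$. For short blocks it holds because their length is $o(H_k)$. To handle incomplete blocks, let $R_k$ be the supremum of $\disc(P)$ over all orbit segments $P$ contained in a $k$-block.

\begin{lem}\label{lem:disc}
Every orbit segment $P$ contained in a long $(k+1)$-block satisfies
\begin{equation}\label{eq:disc}
\disc(P)\leq3\epsilon_k|P|+4R_k.
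\end{equation}
Moreover $R_k=o(H_k)$.
\end{lem}

\begin{proof}
A long $(k+1)$-block is made of $k$-blocks of types $AFD\,BFD\,BFD\cdots$, so among any three consecutive ones there is a long one. Group the complete $k$-blocks in $P$ into consecutive triples. Each triple has length at least $H_k$ and, by \eqref{eq:eps}, discrepancy at most $3\epsilon_kH_k$. What remains of $P$ is at most two complete $k$-blocks and two incomplete ones. This proves \eqref{eq:disc}.

Now insert the trivial bound $R_k=O(H_k)$ into \eqref{eq:disc}. A segment of a long $(k+1)$-block then has discrepancy $O(\epsilon_kH_{k+1}+H_k)=o(H_{k+1})$. A segment of a short $(k+1)$-block has length $o(H_{k+1})$. Hence $R_{k+1}=o(H_{k+1})$.
\end{proof}

The next proposition completes the proof of Theorems~\ref{thm:main} and~\ref{thm:intro}.

\begin{prop}\label{prop:generic}
The point $0$ is generic for $\nu$. There is also a point which is generic for $\nu$ under both $T$ and $T^{-1}$.
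\end{prop}

\begin{proof}
Given $N$, choose $k$ with $H_k\leq N<H_{k+1}$. Since $0\in A_{k+1}$, the segment $P=(0,T0,\dots,T^{N-1}0)$ lies in a long $(k+1)$-block. By Lemma~\ref{lem:disc},
$$\frac{\disc(P)}{N}\leq3\epsilon_k+\frac{4R_k}{H_k}\longrightarrow0\qquad(N\to\infty).$$
So $0$ is generic for $\nu$.

For the second assertion we take a point in the middle of the towers, as in \cite{CM}. Call a floor over $B_k$ \emph{central} if its tower has at least $H_k/4$ floors above it and at least $H_k/4$ below it. The two middle occurrences of $B$ in the word $AFD(BFD)^{n_{k+1}}$ show that each floor over $B_k$ contains two disjoint central floors over $B_{k+1}$. It therefore contains the closure of the left one. Starting from $B_0$ and iterating, we obtain a point $x$ that lies in a central floor over $B_k$ for every $k\geq1$.

If $H_k/4\leq N<H_{k+1}/4$, the two orbit segments of length $N$ that begin and end at $x$, respectively, lie in a long $(k+1)$-block. By Lemma~\ref{lem:disc} their discrepancies are at most $(3\epsilon_k+16R_k/H_k)N=o(N)$.
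\end{proof}

\begin{rem}
One can arrange that $\nu$ is Lebesgue measure. The coordinate swap $C\leftrightarrow E$, $D\leftrightarrow F$ commutes with every $M_n$. So in defining $T$ we may replace $\lambda$ by its average with its image under the swap, and then $\lambda_C=\lambda_E$. Column $A$ of $M(k)$ is fixed by the swap, so $\nu(C)=\nu(E)$ as well. The affine function $\rho\mapsto\rho(C)-\rho(E)$ is positive at $\mu_0$ and negative at $\mu_1$, so it has only one zero on $[\mu_0,\mu_1]$. Hence $\nu$ is Lebesgue measure. For this $T$, the orbit of $0$ is uniformly distributed although Lebesgue measure is not ergodic.
\end{rem}

\end{document}
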